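# Who is watching the market? Counting speculative shareholders from aggregate flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** By regressing mutual fund flows on price changes, Roehner (2001) estimated that 5 to 10 percent of shareholders optimize their portfolios monthly. We show that such a regression cannot determine this proportion, and we give the exact interval that its slope allows. We then prove that the same two series do determine it, even when investors follow different, unknown rules which depend arbitrarily on the past. Suppose that speculators have bounded thresholds and act on Gaussian signals whose correlation with the price shock is at least $r$. The smallest worst-case error achievable from $n$ periods is then

$$n^{-(2/\pi)\arctan r+o(1)}.$$

An explicit estimator attains this exponent. One version requires no knowledge of $r$, of the thresholds or of the distribution of returns. Comparing crashes with booms gives the strictly smaller exponent $r^2/(1+r^2)$. The results are theoretical, and no new point estimate is claimed.

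Keywords: equity funds, inflow-outflow, inattention, minimax estimation

## 1 Introduction

> "Lethargy bordering on sloth remains the cornerstone of our investment style."

This remark from Warren Buffett's 1990 letter to shareholders illustrates the difficulty: an investor who seldom trades may still be watching closely. A weak response of flows to prices can come from a few investors who react strongly or from many who react weakly. Our objective is to tell these situations apart with aggregate figures alone.

Roehner (2001) fitted the regression $f=a\,\Delta p/p+b$ and took $a/(a+b)$ as the proportion $\alpha$ of speculative investors. Later work has mainly followed two routes.

- Individual accounts reveal much about rebalancing (Calvet et al. 2009, Gabaix et al. 2024), but they are not public.
- Aggregate series yield adjustment frequencies once the decision rule is specified up to a few parameters. Bacchetta et al. (2017) do this for portfolios, and Carvalho et al. (2020) for goods prices.

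In consumer choice, Abaluck et al. (2021) identify attention from choice probabilities. Econometrics also offers a general device, "identification at infinity", which uses observations so extreme that everyone concerned reacts (Andrews et al. 1998, Khan et al. 2010).

To our knowledge, no earlier work estimates $\alpha$ from one aggregate series under unknown, heterogeneous and history-dependent rules, or finds the best possible accuracy. We do both. We also show that the optimal estimator beats the comparison of extremes by a power of $n$.

### 1.1 Formulation of the problem

We observe returns $y_t$ and net flows $f_t$ for months $t=1,\dots,n$. Amounts are valued at start-of-month prices and divided by total fund assets. Let $\mathcal F_t$ be the whole history, observed or not, up to the end of month $t$.

The return $y_t$, possibly divided by a volatility forecast, is independent of $\mathcal F_{t-1}$ and has a continuous distribution function $F$. Heavy tails are allowed. The price shock is $Z_t=\Phi^{-1}(F(y_t))$. Here $\Phi$ is the standard normal distribution function, $\varphi=\Phi'$ and $\bar\Phi=1-\Phi$.

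There are two classes of investors.

- **Speculative investors** are finite but arbitrary in number. Investor $i$ has capital $w_{it}\ge0$, with $\sum_iw_{it}\le1$, and starts the month with a fraction $x_{it}\in[0,1]$ in stocks. She receives the signal
$$S_{it}=\rho_{it}Z_t+\sqrt{1-\rho_{it}^2}\,\varepsilon_{it},\qquad r\le\rho_{it}\le1,$$
where $\varepsilon_{it}$ is standard normal and independent of $(\mathcal F_{t-1},Z_t)$. She then moves to the fraction $g_{it}(S_{it})$, where $g_{it}$ is the distribution function of a probability measure on $[-B,B]$. The quantities $w_{it},x_{it},\rho_{it},g_{it}$ are unobserved and may depend on $\mathcal F_{t-1}$ in any way.
- **Long-term investors** produce a flow $e_t$ whose mean does not depend on the current shock:
$$E[e_t\mid\mathcal F_{t-1},Z_t]=E[e_t\mid\mathcal F_{t-1}],\qquad E[e_t^2\mid\mathcal F_{t-1},Z_t]\le s^2.$$

The observed flow and the proportion to be estimated are

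$$f_t=\sum_iw_{it}\,[g_{it}(S_{it})-x_{it}]+e_t,\qquad \alpha=\frac1n\sum_{t,i}w_{it}.\tag{1}$$

Thus investors are counted in proportion to their capital.

Fix $0<r<1$, $B\ge0$ and $s>0$. The minimax error is

$$R_n=\inf_{\hat\alpha}\ \sup\ E|\hat\alpha-\alpha|,$$

where the supremum runs over all the populations just described. We treat $F$ as known, except in Section 2.2.3. Throughout, $n\ge3$ and

$$L=\log n,\qquad\gamma=\gamma(r)=\frac2\pi\arctan r.$$

Our main result is that $R_n=n^{-\gamma+o(1)}$.

### 1.2 Some methodological points

(i) *Which behaviors are covered?* The rules $g_{it}$ include all-or-nothing switching, no-trade bands due to transaction costs, and linear responses cut off by the absence of short sales and borrowing. The noises $\varepsilon_{it}$ may be dependent across investors, which permits herding. Roehner's "social climate" may act on both classes through $\mathcal F_{t-1}$. The flows need not be stationary.

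(ii) *Why are $r$ and $B$ needed?* An investor whose signal is unrelated to prices, or whose threshold is never reached, cannot be distinguished from a long-term investor.

(iii) *What about occasional reviews?* We set $w_{it}=0$ in the months when investor $i$ does not review her portfolio. Then $\alpha$ is the average share of capital reviewed per month.

(iv) *What about contrarians?* Their orders can cancel those of trend followers in the net flow. Our estimator uses an odd function of $Z_t$, so it counts an investor with $\rho_{it}\le-r$ negatively. It then estimates the difference between the two shares, with the same error bound.

## 2 Results

Let $Z$ be standard normal. For a function $h$ with $Eh(Z)=0$ and $\|h\|^2=Eh(Z)^2<\infty$, define

$$H_h(\rho,\tau)=E[h(Z)\mathbf 1_{\{S\ge\tau\}}],\qquad(\rho,\tau)\in\Theta=[r,1]\times[-B,B],$$

where $S$ is a signal with correlation $\rho$. Since $g(S)=\int\mathbf 1_{\{S\ge\tau\}}\,dg(\tau)$, equation (1) gives

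$$E[h(Z_t)f_t\mid\mathcal F_{t-1}]=\sum_iw_{it}\int H_h(\rho_{it},\tau)\,dg_{it}(\tau).\tag{2}$$

To count every speculator once, we need $H_h$ to be close to 1 on all of $\Theta$.

### 2.1 Linear response (the regression slope)

The ratio $a/(a+b)$ depends on the unit of return. Roehner's 1997 coefficients, $a=0.70$ and $b=16$, give about 4 percent. If returns are written as fractions instead of percentages, $a$ becomes 70 and the same formula gives 81 percent.

A unit-free slope is $\beta=n^{-1}\sum_tE[Z_tf_t\mid\mathcal F_{t-1}]$.

**Proposition 1.** *The values of $\alpha$ compatible with a slope $\beta$ are exactly*

$$\sqrt{2\pi}\,\beta\le\alpha\le\min\Big(1,\frac{\beta}{r\varphi(B)}\Big).$$

*Proof.* For $h(z)=z$ we have $H_h=\rho\varphi(\tau)$, whose range on $\Theta$ is $[r\varphi(B),\varphi(0)]$. The bounds follow from (2). Identical investors with a suitable $(\rho,\tau)$ attain each value. ∎

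**Table 1. Proportions compatible with the 1997 slope, for $r=1/2$**

| $B$ | 1 | 2 | 3 |
|---|---|---|---|
| $\alpha$ (percent) | 0.33 to 1.1 | 0.33 to 4.8 | 0.33 to 59 |

Notes: This is hand arithmetic on the figures in Roehner (2001). His eleven returns for 1997 have standard deviation 4.46 percent, and assets were 2400 billion dollars, so $\beta\approx0.70\times4.46/2400=0.0013$. Returns are treated as Gaussian, and sampling error is not included.

### 2.2 Nonlinear response (fluctuations of all sizes)

#### 2.2.1 The best possible accuracy

Define

$$\hat\alpha_h=\frac1n\sum_th(Z_t)f_t,\qquad\Delta(h)=\sup_\Theta|H_h-1|,\qquad\omega_n=\inf_h\Big\{\Delta(h)+\frac{\|h\|}{\sqrt n}\Big\}.$$

**Theorem 1.** *For every $n$,*

$$\frac{\min(1,s)}6\,\omega_n\le R_n\le(1+s)\,\omega_n.$$

The proof adapts to dependent flows the duality between estimators and two-point tests of Donoho et al. (1991) and Polyanskiy et al. (2019).

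*Proof. Upper bound.* By (2), the average of the conditional means of $h(Z_t)f_t$ is within $\Delta(h)$ of $\alpha$. The deviations from these means are martingale differences. Each has variance at most $(1+s)^2\|h\|^2$, because $|f_t-e_t|\le1$. Hence

$$\big(E|\hat\alpha_h-\alpha|^2\big)^{1/2}\le\Delta(h)+(1+s)\|h\|/\sqrt n.\tag{3}$$

*Duality.* For a signed measure $\nu$ on $\Theta$, put

$$D_\nu(z)=\int[P(S\ge\tau\mid Z=z)-\bar\Phi(\tau)]\,d\nu.$$

Then $\int H_h\,d\nu=E[h(Z)D_\nu(Z)]$, and $\Delta(h)$ is the maximum of $\int(1-H_h)\,d\nu$ over $|\nu|(\Theta)\le1$.

This set of measures is convex and weak-* compact. The function $\int(1-H_h)\,d\nu+\|h\|/\sqrt n$ is continuous and affine in $\nu$, since $H_h$ is continuous. It is continuous and convex in $h$. The minimax theorem (Sion 1958) therefore allows us to exchange the infimum and the maximum. The infimum over $h$ is $\nu(\Theta)$ if $\|D_\nu\|^2\le1/n$, and $-\infty$ otherwise. Thus

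$$\omega_n=\max\{\nu(\Theta):\ |\nu|(\Theta)\le1,\ \|D_\nu\|^2\le1/n\}.\tag{4}$$

*Two populations.* Split a maximizer into positive and negative parts $\nu_\pm$, and let $\mu=\min(1,s)/\sqrt2$. Population $\pm$ has $N$ investors of equal capital, with total capital $\mu\nu_\pm(\Theta)$. Their types $(\rho,\tau)$ are drawn independently in proportion to $\nu_\pm$, their rules are $\mathbf 1_{\{S\ge\tau\}}$, and their noises are independent. They start from $\bar\Phi(\tau)$ and carry their positions forward. The $e_t$ are independent $N(0,s^2)$ variables.

As $N\to\infty$, the flows converge in $L^2$ to

$$\mu D_{\nu_\pm}(Z_t)-\mu D_{\nu_\pm}(Z_{t-1})+e_t,$$

the second term being absent for $t=1$. Because of the independent Gaussian term, the laws of the data converge in total variation.

The Kullback–Leibler divergence between the two limits is at most $n\mu^2\|D_\nu\|^2/s^2\le1/2$. By Pinsker's inequality their total variation distance $V$ is at most $1/2$. The two values of $\alpha$ differ by $\mu\omega_n$, so Le Cam's two-point bound gives

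$$R_n\ge\mu\omega_n(1-V)/2\ge\mu\omega_n/4.\qquad∎$$

#### 2.2.2 The exponent

**Theorem 2.** *Let $\eta_n=(128/r)\,n^{-\gamma}\exp[(2+8B^2)L^{3/4}]$. Then*

$$0.7\sqrt{r/L}\;n^{-\gamma}-2n^{-1/2}\le\omega_n\le\eta_n.$$

*In particular, $R_n=n^{-\gamma+o(1)}$. The function $h$ in (8) achieves the upper bound.*

Complex analysis was applied to other problems of type (4) by Polyanskiy et al. (2017, 2019). The number $2\gamma$ is the classical harmonic measure of the unit circle, seen from 0, in the disc slit along $[r^2,1]$. The proof below does not use that fact.

*Preliminaries.* Let $\chi_k=\mathrm{He}_k/\sqrt{k!}$ be the orthonormal Hermite polynomials. Mehler's identity $E[\chi_k(Z)\mid S]=\rho^k\chi_k(S)$ gives, for $k\ge1$,

$$H_{\chi_k}(\rho,\tau)=\rho^k(-1)^{k-1}\varphi^{(k-1)}(\tau)/\sqrt{k!}.\tag{5}$$

Write $H_{\chi_k}(\rho,0)=c_k\rho^k$. The $c_k$ are the Hermite coefficients of $\mathbf 1_{\{z\ge0\}}-1/2$. They vanish for even $k$, and $\sum c_k^2=1/4$. For $k=2l+1$,

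$$c_k^2=\frac1{2\pi k}\binom{2l}{l}4^{-l}\ge\frac1{2\pi k^2}.\tag{6}$$

For complex $q$ with $|q|<1$,

$$\operatorname{Re}\arctan q=\tfrac12\arg(1-|q|^2+2i\operatorname{Re}q),\quad\text{so}\quad|\operatorname{Re}\arctan q|\le\arctan|q|.\tag{7}$$

Finally, put $m_r(u)=(r^2-u)/(1-r^2u)$, an automorphism of the unit disc. Put $\Lambda=2L/\pi$, so that $e^{\pi\Lambda/4}=\sqrt n$ and $e^{\Lambda\arctan r}=n^\gamma$.

*Proof of the upper bound.*

**Step 1: construction.** Let $\delta=L^{-1/4}/2\le1/2$ and $\lambda=\sqrt{1-\delta}$. Define

$$Q(\rho)=\cosh\Big(\Lambda\arctan\sqrt{m_{\lambda r}(\lambda^2\rho^2)}\Big).$$

The sign of the square root does not matter, so $Q$ is analytic and even in $|\rho|<1/\lambda$. By (7), $|Q|\le\sqrt n$ there. Set

$$I=\int_0^rQ,\qquad P(\rho)=\frac1I\int_0^\rho Q=\sum_{k\text{ odd}}p_k\rho^k,\qquad h=\sum_{k\text{ odd}}\frac{p_k}{c_k}\chi_k.\tag{8}$$

On $[0,r]$ the function $Q$ is positive. On $[0,\delta r]$ the square root is at least $\lambda\sqrt{r^2-\rho^2}\ge r-\delta$. Therefore

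$$I\ge\tfrac12\,\delta r\,n^\gamma e^{-\Lambda\delta}.\tag{9}$$

**Step 2: size of $h$.** Cauchy's estimate gives $|p_k|\le\sqrt n\,(1-\delta)^l/(kI)$ for $k=2l+1$. With (6),

$$\|h\|\le M:=\sum_{k\text{ odd}}\sqrt k\,\Big|\frac{p_k}{c_k}\Big|\le\frac{\sqrt{2\pi n}}I\sum_{l\ge0}(2l+1)(1-\delta)^l\le\frac{6\sqrt n}{\delta^2I}.\tag{10}$$

**Step 3: $P$ is close to 1 near $[r,1]$.** Fix $x\in[r,1]$ and a complex $\zeta$ with $|\zeta|\le\delta^3$. Let $u_0=\lambda^2x^2$ and $u=u_0/(1+\zeta)$. Both lie in the unit disc, and

$$\Big|\frac{u-u_0}{1-u_0u}\Big|=\frac{u_0|\zeta|}{|1+\zeta-u_0^2|}\le\frac{\delta^3}{2\delta-\delta^2-\delta^3}\le\delta^2.$$

Write $m_{\lambda r}(u)=q^2$ and $m_{\lambda r}(u_0)=q_0^2$. Since $x\ge r$, the number $q_0$ is purely imaginary or zero. The pseudo-hyperbolic distance just estimated is invariant under automorphisms of the disc, so

$$\Big|\frac{q-q_0}{1+qq_0}\Big|\,\Big|\frac{q+q_0}{1-qq_0}\Big|\le\delta^2.$$

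Choose the sign of $q_0$ so that $q'=(q-q_0)/(1+qq_0)$ has modulus at most $\delta$. We have $\arctan q=\arctan q_0+\arctan q'$, and $\arctan q_0$ has zero real part. By (7),

$$|Q(x(1+\zeta)^{-1/2})|\le e^{\Lambda\delta}.$$

Now $P(r)=1$. Integrate from $r$ to $x$, and then along $x(1+v\zeta)^{-1/2}$ for $0\le v\le1$. The path has length less than 2, so

$$|P(x(1+\zeta)^{-1/2})-1|\le2e^{\Lambda\delta}/I.\tag{11}$$

**Step 4: all thresholds at once.** For odd $k$, Taylor's formula gives

$$\frac{\varphi^{(k-1)}(\tau)}{\varphi^{(k-1)}(0)}=\sum_{j\ge0}(-1)^j\frac{k(k+2)\cdots(k+2j-2)}{(2j)!}\,\tau^{2j}=\sum_{j\ge0}\frac{\tau^{2j}}{(2j-1)!!}\,[\zeta^j](1+\zeta)^{-k/2}.$$

Here $[\zeta^j]$ extracts a Taylor coefficient, and $(-1)!!=1$. Multiply by $p_kx^k$, sum over $k$ and use (5). This yields

$$H_h(x,\tau)-1=\sum_{j\ge0}\frac{\tau^{2j}}{(2j-1)!!}\,[\zeta^j]\big\{P(x(1+\zeta)^{-1/2})-1\big\}.$$

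The double series converges absolutely. Indeed, $(2j-1)!!\ge j!$, the coefficient $[\zeta^j](1+\zeta)^{-k/2}$ is at most $\delta^{-3j}(1-\delta^3)^{-k/2}$ in modulus, and $(1-\delta^3)^{-1/2}<1/\lambda$.

Cauchy's estimate applied to (11) now gives

$$\Delta(h)\le2e^{\Lambda\delta+B^2/\delta^3}/I.$$

Together with (9) and (10), this shows that

$$\Delta(h)+\frac M{\sqrt n}\le\frac{16}{r\delta^3}\,n^{-\gamma}e^{2\Lambda\delta+B^2/\delta^3}\le\eta_n.\tag{12}$$

The last step uses $\delta^{-3}=8L^{3/4}\le8\exp(L^{3/4})$ and $2\Lambda\delta\le L^{3/4}$.

*Proof of the lower bound.* On the quarter of the unit disc in the first quadrant, let

$$W(\rho)=\exp\Big(-\Lambda\arctan\sqrt{m_r(\rho^2)}\Big).$$

There $m_r(\rho^2)$ lies in the lower half-disc, and we take the root with positive real part. The function $W$ is analytic, and it extends continuously to the boundary except at 1. By (7), $|W|\le1$ throughout and $|W|=n^{-1/2}$ on the circular arc. It is real and positive on $[0,r]$ and on $[0,i]$.

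Let $\nu$ be the measure on $[r,1]\times\{0\}$ with density $\operatorname{Im}W(\rho)$. Its total variation is at most 1. Since $W$ is bounded, Cauchy's theorem applies and gives

$$\int_0^1\rho^kW\,d\rho=i^{k+1}\int_0^1v^kW(iv)\,dv-\int_{\rm arc}\rho^kW\,d\rho.\tag{13}$$

For odd $k$ the first term on the right is real. Taking imaginary parts gives $|\int\rho^kd\nu|\le\pi/(2\sqrt n)$. Hence

$$\|D_\nu\|^2=\sum_kc_k^2\Big(\int\rho^kd\nu\Big)^2\le\frac{\pi^2}{16n}<\frac1n,$$

and $\nu$ is admissible in (4).

For $k=0$ that term is purely imaginary. Moreover $\sqrt{m_r(-v^2)}\le r+v^2/(2r)$, so $W(iv)\ge n^{-\gamma}e^{-Lv^2/(\pi r)}$. Keeping only $v\le\sqrt{r/L}$ in (13), we find

$$\nu(\Theta)\ge e^{-1/\pi}\sqrt{r/L}\;n^{-\gamma}-\frac\pi{2\sqrt n}.$$

This implies the stated bound. Its last term is negligible because $\gamma<1/2$. ∎

#### 2.2.3 Unknown distribution of returns and unknown $r$

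Let $K_t$ be the rank of $y_t$ among $y_1,\dots,y_t$. With $h$ as in (8), set

$$\tilde\alpha_r=\frac1n\sum_th\Big(\Phi^{-1}\Big(\frac{K_t}{t+1}\Big)\Big)f_t.$$

This estimator does not involve $F$, $B$ or $s$.

**Theorem 3.** *(a) For every population and every continuous $F$,*

$$E|\tilde\alpha_r-\alpha|\le30(1+s)(4+L)\,\eta_n.$$

*(b) There is an estimator $\tilde\alpha$, depending on the data alone, such that for all fixed $r,B,s$,*

$$\sup P\Big(|\tilde\alpha-\alpha|>4n^{-\gamma(r)}\exp(L^{4/5})\Big)\to0,$$

*where the supremum is over populations and $F$.*

*Proof.* (a) Put $\psi=h\circ\Phi^{-1}$, $U=F(y_t)$ and $\hat U=K_t/(t+1)$. We use $\chi_k'=\sqrt k\,\chi_{k-1}$ and the inequality $|\chi_k(z)|\le e^{z^2/4}$ (Indritz 1961). They give $|h'(z)|\le Me^{z^2/4}$. Since $\bar\Phi(|z|)\le e^{-z^2/2}$,

$$|\psi'(u)|\le\sqrt{2\pi}\,M\,[u^{-3/2}+(1-u)^{-3/2}].\tag{14}$$

Given $K_t=j$, the variable $U$ has the Beta$(j,t+1-j)$ law, with mean $\hat U$. We bound the conditional mean of $|U^{-1/2}-\hat U^{-1/2}|$ in two cases.

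- For $j\ge2$ we have $E[1/U]=t/(j-1)$, so $E[(U-\hat U)^2/U]\le\hat U/(j-1)$. Also $|U^{-1/2}-\hat U^{-1/2}|\le|U-\hat U|/(\hat U\sqrt U)$. By the Cauchy–Schwarz inequality, the mean is at most $\sqrt{t+1}/(j-1)$.
- For $j=1$ we have $E[U^{-1/2}]=\sqrt\pi\,\Gamma(t+1)/\Gamma(t+\frac12)\le\sqrt{\pi(t+1)}$. The mean is therefore at most $3\sqrt{t+1}$.

As $K_t$ is uniform on $\{1,\dots,t\}$, it follows that

$$E|U^{-1/2}-\hat U^{-1/2}|\le(4+L)\sqrt{2/t}.$$

The same bound holds for $1-U$ and $1-\hat U$. Integrating (14) gives

$$E|\psi(\hat U)-\psi(U)|\le8\sqrt\pi\,(4+L)M/\sqrt t.$$

Since $E[|f_t|\mid\mathcal F_{t-1},Z_t]\le1+s$, summing over $t$ yields

$$E|\tilde\alpha_r-\hat\alpha_h|\le29(1+s)(4+L)M/\sqrt n.$$

Now apply (3) and (12).

(b) We use the method of Lepski (1990). Let $J=\lceil L\rceil$ and $r_j=j/J$ for $1\le j<J$. Let $C_j$ be the closed interval with center $\tilde\alpha_{r_j}$ and radius $n^{-\gamma(r_j)}\exp(L^{4/5})$. Define $\tilde\alpha$ as the midpoint of the last nonempty intersection $C_1\cap\dots\cap C_j$.

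Part (a) applies to every $r_j\le r$. By Markov's inequality, the probability that any of these intervals misses $\alpha$ is

$$O\big(L^3\exp[(2+8B^2)L^{3/4}-L^{4/5}]\big)\to0.$$

Outside that event, and for $n$ large, both $\alpha$ and $\tilde\alpha$ lie in $C_j$ with $j=\lfloor rJ\rfloor$. Finally, $\gamma(r)-\gamma(r_j)\le2/(\pi J)$, so $n^{-\gamma(r_j)}\le2n^{-\gamma(r)}$. ∎

### 2.3 Extreme response (crashes and booms)

Identification at infinity suggests subtracting the mean flow during crashes from the mean flow during booms. This corresponds to

$$h_c(z)=\operatorname{sign}(z)\,\mathbf 1_{\{|z|>c\}}/\bar\Phi(c).$$

Put $\gamma_0=r^2/(1+r^2)$.

**Theorem 4.** *(a) Replace the assumption on $\varepsilon_{it}$ by the weaker condition*

$$P(|\varepsilon_{it}|\ge v\mid\mathcal F_{t-1},Z_t)\le2e^{-v^2/2}\qquad(v\ge0).$$

*The minimax error is then $n^{-\gamma_0+o(1)}$, and $\hat\alpha_{h_c}$ attains it for a suitable $c$.*

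*(b) Even with Gaussian noise, no deterministic cutoff $c\ge0$ gives $\hat\alpha_{h_c}$ a worst-case root mean square error below $n^{-\gamma_0-o(1)}$.*

*Proof.* Let $\kappa=r/\sqrt{1-r^2}$ and $c_n^2=2L(1-r^2)/(1+r^2)$. Let $v_n=\kappa c_n$, so that $v_n^2=2\gamma_0L$.

(a) Suppose $rc>B$. When $|Z_t|>c$, a speculator moves fully into or out of stocks, according to the sign of $Z_t$, unless $|\varepsilon_{it}|\ge(rc-B)/\sqrt{1-r^2}$. The argument for (3) therefore bounds the error by

$$4\exp\Big[-\frac{(rc-B)^2}{2(1-r^2)}\Big]+(1+s)\sqrt{\frac2{n\bar\Phi(c)}}.$$

At $c=c_n$ both terms are $n^{-\gamma_0+o(1)}$.

For the lower bound, take two populations with $(\rho,\tau)=(r,0)$. The first has mass 1 and Gaussian noise. Its centered response is $D_1(z)=\Phi(\kappa z)-1/2$. The second has mass $1-2\bar\Phi(v_n)$ and Gaussian noise conditioned on $|\varepsilon|\le v_n$. Its response $D_2$ equals $D_1$ on $[-c_n,c_n]$ and is constant on either side. Thus

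$$\|D_1-D_2\|^2\le2\bar\Phi(c_n)\bar\Phi(v_n)^2\le e^{-c_n^2/2-v_n^2}=1/n.$$

The masses differ by $n^{-\gamma_0+o(1)}$, and the two-population argument of Theorem 1 applies.

(b) Take the first population, with independent $N(0,s^2)$ flows $e_t$. The bias has modulus $2E[\bar\Phi(\kappa Z)\mid Z>c]$. This is at least $\bar\Phi(\kappa(c+1))$, because $P(Z<c+1\mid Z>c)\ge1/2$. The variance is at least $2s^2/(n\bar\Phi(c))$. Use the bias bound when $c\le c_n$ and the variance bound when $c>c_n$. ∎

With $\theta=\arctan r$ we have $\gamma_0=\sin^2\theta$ and $\gamma=2\theta/\pi$. These agree at $\theta=0$ and $\theta=\pi/4$, and $\sin^2\theta$ is strictly convex in between. Hence $\gamma>\gamma_0$ for every $0<r<1$. The ratio $\gamma/\gamma_0$ tends to infinity as $r\to0$.

**Table 2. Error exponents**

| $r$ | 0.1 | 0.3 | 0.5 | 0.7 |
|---|---|---|---|---|
| Crashes and booms, $\gamma_0$ | 0.010 | 0.083 | 0.200 | 0.329 |
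| Optimal, $\gamma$ | 0.063 | 0.186 | 0.295 | 0.389 |

## 3 Conclusion

The slope of flows on returns is the speculative share multiplied by an unknown sensitivity. It cannot by itself establish a figure of 5 to 10 percent. The nonlinear response separates the two factors, without a parametric decision rule and without individual accounts. The best error exponent is $(2/\pi)\arctan r$ for Gaussian signals. It falls to $r^2/(1+r^2)$ when only a Gaussian tail bound on the noise is known.

Two limitations should be kept in mind. First, we assume that the mean long-term flow is unrelated to the current price shock. This would fail if surprises in that flow moved prices appreciably. Second, the rates are slow and the constants in Theorem 2 are large, so our bounds are not informative for the 43 monthly observations of the original study. For a given sample one should choose $h$ by solving the convex problem that defines $\omega_n$. By Theorem 1, this choice is optimal up to a factor depending only on $s$. Applying it to long series of daily flows would be the natural next step.
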